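\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\title{The speed of Donaldson's iteration\\ on extremal K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Donaldson introduced an iteration which computes balanced metrics at level $k$, and Seyyedali has recently asked for the asymptotics of its rate of convergence when the manifold has continuous automorphisms. We show that the rate is $1-\lambda_1/(2k^2)+O(k^{-3})$, where $\lambda_1$ is the first positive eigenvalue of the Lichnerowicz operator. We also bound the number of steps, from an arbitrary initial point, by a polynomial in $k$. For torus-invariant initial points, both results hold modulo automorphisms on every polarized extremal K\"ahler manifold, even if it has no balanced metric.
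\end{abstract}

\maketitle

\section{Introduction}

Let $(M,L)$ be a connected polarized algebraic manifold of dimension $n\geq 1$, and let $h_0$ be a Hermitian metric for $L$ whose curvature $\omega_0\in 2\pi c_1(L)$ is an extremal K\"ahler metric. For $k\gg1$, put $V_k:=H^0(M,L^k)$ and $N:=\dim V_k$. A Hermitian metric $h$ for $L$ with positive curvature $\omega_h$ defines an inner product on $V_k$ by
$$
\Hilb(h)(s,s'):=N\int_M (s,s')_{h^k}\,d\mu_h,\qquad d\mu_h:=\omega_h^n\Big/\int_M\omega_h^n .
$$
Conversely, an inner product $H$ on $V_k$ defines a metric $\FS(H)$ for $L$, characterized by $\sum_i|s_i|^2_{\FS(H)^k}=1$ for an $H$-orthonormal basis $\{s_i\}$. Its curvature is denoted by $\omega_H$. The fixed points of
$$
\cT:=\Hilb\circ\FS
$$
are the balanced inner products of \cite{D1}, and Donaldson \cite{D2}, \cite{D3} proposed to compute them by iterating $\cT$.

\medskip
When a balanced inner product exists and the automorphism group is discrete, the iteration converges (\cite{D3}, \cite{Sa}). In that case, the work of Fine \cite{F} links the rate of convergence to the Lichnerowicz operator. For the variant of $\cT$ with a fixed volume form, the rate was found in \cite{IKPS}. Seyyedali \cite[Section 5]{S2} studies the rate for $\cT$ allowing automorphisms, and leaves two questions open. Does the asymptotic formula of the discrete case hold for all automorphism groups? Is its error of order $k^{-3}$, if only in the discrete case? We answer both affirmatively, and also estimate the time that the iteration takes from a distant initial point.

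\medskip
Let $G$ be the identity component of the compact group of holomorphic automorphisms of $(M,L,h_0)$, and $Z$ the identity component of its center. Then $Z$ contains the circle $S^1$ which rotates the fibers of $L$. In Section 2, we attach to each $k\gg 1$ an element $g_k\in \exp(\sqrt{-1}\,\operatorname{Lie}Z)$ of the complexification $G^{\mathbb C}$. Fix a torus $T$ with $S^1\subset T\subset Z$. We call $k$ {\it admissible} if $g_k\in\exp(\sqrt{-1}\,\operatorname{Lie}T)$, and we assume that infinitely many $k$ are admissible. The main examples are:

\smallskip\noindent
(i) $T=Z$. All $k\gg1$ are admissible, with no further hypothesis.

\noindent
(ii) $T=S^1$. If a balanced inner product exists at level $k$, then $g_k=1$ and $k$ is admissible. Every inner product is $T$-invariant.

\smallskip
Let $\cH$ be the symmetric space of $T$-invariant inner products on $V_k$. Since $\cT$ commutes with $G^{\mathbb C}$, the map $\cT':=g_k\cdot\cT$ of $\cH$ has the iterates $g_k^r\cdot \cT^r$. Thus it is Donaldson's iteration, followed by automorphisms. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of the Lichnerowicz operator $\cD^*\cD$ of $\omega_0$ on real $T$-invariant functions.

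\medskip\noindent
{\bf Main Theorem.} {\em Fix an integer $j\geq0$. There is a constant $C$ such that the following hold for all admissible $k\gg1$.

\smallskip\noindent
{\rm (a)} Let $H\in\cH$ satisfy $e^{-D}\Hilb(h_0)\le H\le e^{D}\Hilb(h_0)$. Then $g_k^r\cdot\cT^r(H)$ converges to a fixed point $H_\infty$ of $\cT'$. For $0<\varepsilon<1$, its distance from $H_\infty$ is at most $\varepsilon$ as soon as
$$
r\;\geq\; C\,k^{n+4}(1+D)+C\,k^2\log(1/\varepsilon).
$$
Up to an automorphism of $M$, we have $\|\omega_{H_\infty}-\omega_0\|_{C^j}\le C/k$.

\smallskip\noindent
{\rm (b)} The fixed points of $\cT'$ form one $G^{\mathbb C}$-orbit. The rate of convergence $\rho(k)$, i.e., the spectral radius of the differential of $\cT'$ transverse to this orbit, satisfies
$$
\Big|\,\rho(k)-1+\frac{\lambda_1}{2k^2}\,\Big|\;\le\;\frac{C}{k^3}.
$$}

\medskip
Part (b) in case (ii) answers Seyyedali's questions. We shall see that $\cT'$ decreases a convex function $\cF$ on $\cH$, defined in (2.8) below. Part (a) is then reduced to the following lower bound.

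\medskip\noindent
{\bf Theorem I.} {\em Fix $j\geq 0$. For all admissible $k\gg1$, the map $\cT'$ has a $G$-invariant fixed point $H_k$ such that $\FS(H_k)=h_0e^{-u_k}$ with $\|u_k\|_{C^{j}}=O(1/k)$. Moreover, for a constant $c>0$ independent of $k$,
$$
\cF(H)-\cF(H_k)\;\ge\;\frac{c}{k^2}\,\frac{d(H)^2}{1+d(H)},\qquad H\in\cH,
\leqno{(1.1)}
$$
where $d(H)$ is the distance from $H$ to $G^{\mathbb C}\cdot H_k$.}

\medskip\noindent
Part (b) is the case $i=1$ of

\medskip\noindent
{\bf Theorem II.} {\em The differential of $\cT'$ at $H_k$ is diagonalizable with spectrum in $[0,1]$, and its eigenspace for $1$ is the tangent space of the orbit. If $\rho_1(k)\ge\rho_2(k)\ge\cdots$ are its other eigenvalues, then for each fixed $i$,
$$
\rho_i(k)=1-\frac{\lambda_i}{2k^2}+O(k^{-3}).
$$}

\medskip
The automorphisms $g_k$ cannot be dispensed with. Even a K\"ahler-Einstein manifold may have no balanced metric at large levels \cite{OSY}, and then $\cT^r(H)$ has no limit. The fixed points of $\cT'$ are the relatively balanced metrics considered by Sano and Tipler \cite{ST}. The existence of such metrics on extremal manifolds is known, in several versions, from \cite{M1}, \cite{M2}, \cite{ST}, \cite{S1} and \cite{H}. We include a proof, since we need the estimate for $u_k$. It follows Donaldson \cite{D1} and Mabuchi \cite{M1}, \cite{M2}: one constructs a weighted approximate solution, and corrects it by convexity in the directions transverse to the automorphisms.

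\medskip
The main obstacle in (a) is that, far from $H_k$, the metric $\omega_H$ has no bounded geometry, so that the Hessian estimate of Phong and Sturm \cite{PS} is not available. We use that estimate at a single point, and carry it along geodesics by the elementary inequality (2.10). Inequalities of this kind are used for operator and tensor scaling in \cite{AGLOW} and \cite{FORW}. For (b), we express the differential of $\cT'$ exactly by the Berezin transform and the flow of a vector field close to the extremal one. The term contributed by this flow is the one needed to complete $\cD^*\cD$.

\medskip
The error in (b) cannot be improved. Indeed, for $(\mathbb P^1,\mathcal O(1))$ we have $\lambda_1=24$, while (4.2) below and the spherical harmonics of degree two give
$$
\rho(k)=1-\frac{12}{(k+2)(k+3)},\qquad k\gg1.
$$
By (b), the factor $k^2$ in front of $\log(1/\varepsilon)$ in (a) has the right order. We do not claim that the exponent $n+4$ is optimal, and when $g_k\ne1$ we treat only $T$-invariant initial points.

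\section{Notation, convention and preliminaries}

Throughout, $c$ and $C$ denote positive constants independent of $k$ and $H$. For an endomorphism $A$ of $V_k$ which is self-adjoint for $H$, we write $\|A\|_{\op}$ for its operator norm, and put $\|A\|:=(\tr A^2)^{1/2}$ and $H_A:=H(e^A\cdot,\cdot)$. The tangent space of $\cH$ at $H$ consists of those $A$ which commute with $T$. The geodesics are the curves $H_{tA}$, and $\dist(H,H_A)=\|A\|$. The group $G^{\mathbb C}$ acts isometrically by $g\cdot H:=H(g^{-1}\cdot,g^{-1}\cdot)$.

For a K\"ahler form $\omega=\sqrt{-1}\sum g_{a\bar b}\,dz^a\wedge d\bar z^b$, let $S:=g^{a\bar b}R_{a\bar b}$ be the scalar curvature, and $\bar S$ its mean value. We put
$$
\Delta\phi:=-g^{a\bar b}\phi_{a\bar b},\qquad \xi_\phi:=g^{a\bar b}\phi_{\bar b}\,\partial_a,\qquad \cD\phi:=\bar\partial\xi_\phi .
$$
If $\omega$ is extremal and $\phi$ is real and invariant under the extremal Killing field, then $\xi_S\phi$ is real, and (see \cite[Chapter 4]{Sz})
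$$
\cD^*\cD\phi=\Delta^2\phi+R^{a\bar b}\phi_{a\bar b}+\xi_S\phi,\qquad
\delta S(\phi)=-\cD^*\cD\phi+\xi_S\phi .
\leqno{(2.1)}
$$
Here $\delta S(\phi)$ is the variation of $S$ in the direction $\sqrt{-1}\,\partial\bar\partial\phi$.

\medskip
We recall the expansions to be used. Let $\{e_i\}$ be orthonormal for $\Hilb(h)$. For a real function $\phi$, the Toeplitz operator $\Op(\phi)$ is defined by $\Hilb(h)(\Op(\phi)s,s')=N\int\phi\,(s,s')_{h^k}d\mu_h$. Put
$$
B_k:=\sum_i|e_i|^2_{h^k},\qquad \mathcal B_k\phi:=B_k^{-1}\sum_i(\Op(\phi)e_i,e_i)_{h^k}.
$$
Then $B_k$ has a complete expansion in $1/k$, whose coefficients are polynomials in the curvature of $\omega_h$ and its covariant derivatives, and
$$
B_k=1+\frac{S-\bar S}{2k}+O(k^{-2}),
\leqno{(2.2)}
$$
$$
\mathcal B_k\phi=\phi-\frac{\Delta\phi}{k}+\frac{\Delta^2\phi-R^{a\bar b}\phi_{a\bar b}}{2k^2}+O(k^{-3}).
\leqno{(2.3)}
$$
Each remainder is uniform in any given $C^a$-norm, if $\omega_h$ is bounded below and $h$, $\phi$ are bounded in a sufficiently high $C^{a'}$-norm. See \cite[Theorem 4.1.1]{MM1} and \cite[Theorem 0.1]{MM2}; the coefficients in (2.3) go back to Engli\v s \cite{E}.

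\medskip
We identify the Lie algebra $\mathfrak g$ of $G$ with the space of real functions $\theta$ with $\cD\theta=0$ for $\omega_0$. Let $\mathfrak t\subset\mathfrak z\subset\mathfrak g$ be the Lie algebras of $T$ and $Z$. Then $\mathfrak z$ consists of the $G$-invariant elements of $\mathfrak g$, and contains $S(\omega_0)$. For a $G$-invariant metric $h=h_0e^{-u}$, put $\theta_h:=\theta+\xi_\theta u$, where $\xi_\theta$ is taken for $\omega_0$. The operator
$$
\hat\theta:=\nabla^h_{\xi_\theta}+k\,\theta_h
$$
on $V_k$ is independent of $h$, and $\sqrt{-1}\,\hat\theta$ generates the action of $\theta$. Put $\mathfrak p:=\{\hat\theta\,;\,\theta\in\mathfrak g\}$. Looking at the maximum of the norm of an eigensection, we see that $\|\hat\theta\|_{\op}\le k\sup|\theta|$. If $\gamma_t$ is the flow of $\xi_\theta+\bar\xi_\theta$, then differentiation in $t$ shows that
$$
|e^{t\hat\theta}s|^2_{h^k}=\big(|s|^2_{h^k}\circ\gamma_t\big)\,\exp\Big(2k\int_0^t\theta_h\circ\gamma_\tau\,d\tau\Big),\qquad s\in V_k.
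\leqno{(2.4)}
$$

For $H\in\cH$, write $d\mu_H:=d\mu_{\FS(H)}$, and define a positive operator $\cM=\cM(H)$ of trace $N$ by $\cT(H)=H(\cM\cdot,\cdot)$. It commutes with $T$. For $x\in M$, let $v\in V_k^*$ be the evaluation at $x$ in a local frame, and $W_x\subset V_k^*$ the span of $v$ and its first derivatives. Letting a self-adjoint $A$ act on $V_k^*$ by its transpose, we put
$$
f_A:=\frac{\langle Av,v\rangle}{|v|^2},\qquad
q_H(A):=\int_M\frac{\dist(Av,W_x)^2}{|v|^2}\,d\mu_H .
$$
The last integrand is the squared length of the part normal to $M$ of the vector field on $\mathbb P(V_k^*)$ generated by $A$. We have $N\int f_A\,d\mu_H=\tr(A\cM)$. The orthogonal decomposition of $Av$ along $\mathbb Cv\subset W_x\subset V_k^*$ gives
$$
\frac1N\tr(A^2\cM)=\int_M\Big(f_A^2+\frac1k|\partial f_A|^2_{\omega_H}\Big)d\mu_H+q_H(A).
\leqno{(2.5)}
$$
If $H$ is $G$-invariant and $\theta\in\mathfrak g$, then $q_H(\hat\theta)=0$ and $f_{\hat\theta}=k\,\theta_{\FS(H)}$. Since $\int\theta_h\,d\mu_h$ is independent of $h$, it follows that
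$$
\tr(\hat\theta\,\cM(H))=Nk\int_M\theta\,d\mu_{h_0}.
\leqno{(2.6)}
$$

\noindent
{\em Definition $2.7$.} Since $\cM(H)$ in (2.6) is positive definite, the function $\tr e^{\hat\theta}-Nk\int\theta\,d\mu_{h_0}$ on $\mathfrak z$ is strictly convex and proper. Denote its minimum point by $\theta^{(k)}/k^2$, and put
$$
w:=\exp(\hat\theta^{(k)}/k^2).
$$
Then $\tr(\hat\eta\,w)=Nk\int\eta\,d\mu_{h_0}$ for all $\eta\in\mathfrak z$, and in particular $\tr w=N$. We define $g_k\in\exp(\sqrt{-1}\,\mathfrak z)$ as the element which acts on $V_k$ by $w^{1/2}$.

\medskip
For admissible $k$, the operator $w$ is a scalar $w_\chi$ on each weight space $V_\chi$ of $T$, and $\cT'(H)=H(\cM w^{-1}\cdot,\cdot)$. Let $I$ be the Aubin-Yau functional, normalized so that its derivative at $h$ along $h^ke^{-t\varphi}$ is $\int\varphi\,d\mu_h$. It is concave in $\varphi$. Taking determinants in fixed bases, we put
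$$
\cF(H):=N\,I(\FS(H))+\sum_\chi w_\chi\log\det(H|_{V_\chi}).
\leqno{(2.8)}
$$
Along $H_{tA}$, the potential of $\FS(H_{tA})^k$ has first derivative $-f_A$ and second derivative $|Av|^2/|v|^2-f_A^2$. Hence (cf.\ \cite{Z}, \cite{PS})
$$
\frac{d}{dt}\cF(H_{tA})=\tr A\big(w-\cM(H_{tA})\big),\qquad
\frac{d^2}{dt^2}\cF(H_{tA})=N\,q_{H_{tA}}(A).
\leqno{(2.9)}
$$
Thus $\cF$ is convex, and its minimum points are the fixed points of $\cT'$.

For $g\in G^{\mathbb C}$, the difference $\cF(g\cdot H)-\cF(H)$ is independent of $H$, and so defines a homomorphism $G^{\mathbb C}\to\mathbb R$. This vanishes on $G$ and on commutators. It also vanishes on $\exp(\sqrt{-1}\,\mathfrak z)$, by (2.6), (2.9) and Definition 2.7. Hence $\cF$ is $G^{\mathbb C}$-invariant. If a balanced inner product exists, then (2.8) with $w$ replaced by $1$ and $T=S^1$ is bounded below, so that the corresponding homomorphism vanishes too. Then $w=1$, as stated in (ii).

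\medskip\noindent
{\bf Lemma 2.10.} {\em Put $\kappa:=2n+2$. For $t\ge0$, we have
$$
q_{H_{tA}}(A)\;\ge\; e^{-\kappa t\|A\|_{\op}}\,q_H(A).
\leqno{(2.10)}
$$
Consequently,
$$
\cF(H_A)-\cF(H)\;\ge\;\tr A\big(w-\cM(H)\big)+\frac{N\,q_H(A)}{2+\kappa\|A\|_{\op}}.
\leqno{(2.11)}
$$}

\noindent
{\em Proof}: Put $a:=t\|A\|_{\op}$. The squared norms on $V_k^*$ defined by $H$ and $H_{tA}$ differ by a factor between $e^{-a}$ and $e^a$, while $v$, $Av$ and $W_x$ do not depend on $t$. So the integrand of $q$ shrinks at most by the factor $e^{-2a}$. For the same reason $\omega_{H_{tA}}\ge e^{-2a}\omega_H$, and (2.10) follows. Integrating (2.9) twice, and using $\int_0^1(1-t)e^{-bt}dt\ge1/(2+b)$ for $b\geq0$, we obtain (2.11). \qed

\medskip
The next lemma is a weighted form of Donaldson's monotonicity \cite{D2}.

\medskip\noindent
{\bf Lemma 2.12.} {\em Let $\{s_i\}$ be an $H$-orthonormal basis of common eigenvectors of $\cM(H)$ and $w$, with eigenvalues $m_i$ and $w_i$. For $x_i:=m_i/w_i$,
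$$
\cF(H)-\cF(\cT'(H))\;\ge\;\sum_i w_i\,(x_i-1-\log x_i).
$$}

\noindent
{\em Proof}: We have $\FS(\cT'(H))^k=\FS(H)^ke^{-\varphi}$, where $e^\varphi=\sum_i x_i^{-1}|s_i|^2_{\FS(H)^k}$. Hence $\int e^\varphi d\mu_H=\sum_i w_i/N=1$. By concavity and Jensen's inequality, the change of $I$ is at most $\int\varphi\,d\mu_H\le0$. The second term of (2.8) changes by $\sum_i w_i\log x_i$. Since $\sum_i w_ix_i=N=\sum_i w_i$, the lemma follows. \qed

\medskip
We say that a sequence of $G$-invariant inner products $H$ on $V_k$, $k\to\infty$, is {\it tame} if $\omega_H\to\omega_0$ in $C^2$ and $\|\cM(H)-1\|_{\op}\to0$.

\medskip\noindent
{\bf Lemma 2.13.} {\em For a tame sequence, the following hold.

\smallskip\noindent
{\rm (1)} Let $A_k$, $A'_k$ be self-adjoint operators such that $N^{-1}\|A_k\|^2$, $N^{-1}\|A'_k\|^2$, $k^2q_H(A_k)$ and $k^2q_H(A'_k)$ are bounded. Then $f_{A_k}$ is bounded in $W^{2,2}$, and
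$$
N^{-1}\tr(A_kA'_k)-\int_M f_{A_k}f_{A'_k}\,d\mu_H\;\longrightarrow\;0 .
$$

\noindent
{\rm (2)} For $k\gg1$, we have $N q_H(A)\ge c\,k^{-2}\|A\|^2$ for all $A$ orthogonal to $\mathfrak p$.}

\medskip\noindent
{\em Proof}: We begin with the observation of Phong and Sturm \cite{PS}. Along $M$, split the holomorphic vector field generated by $A$ into its tangential part $k^{-1}\xi_{f_A}$ and its normal part. The $\bar\partial$ of the former is, up to sign, the adjoint of the second fundamental form applied to the latter. By the Gauss equation, the second fundamental form has squared length $n(n+1)-S(\omega_H)/k\le C$ for the metric $k\omega_H$. Therefore
$$
\|\cD f_A\|^2_{L^2}\;\le\; C\,k^2q_H(A),
\leqno{(2.14)}
$$
where $\cD$ is taken for $\omega_H$. By (2.5), $f_{A_k}$ is bounded in $L^2$. Since $\|\Delta f\|^2_{L^2}\le\|\cD f\|^2_{L^2}+C\|\partial f\|_{L^2}^2$ by the Bochner formula, (2.14) and the elliptic estimate bound $f_{A_k}$ in $W^{2,2}$. The same applies to $A'_k$. Now polarize (2.5). The gradient term and the term $q_H$ tend to zero, and $\cM\to1$. This proves (1).

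If (2) fails, then along a subsequence there are $A_k\perp\mathfrak p$ with $\|A_k\|^2=N$ and $k^2q_H(A_k)\to0$. By (1), we may assume that $f_{A_k}$ converges, weakly in $W^{2,2}$ and strongly in $L^2$, to a real function $\theta$ of norm one. By (2.14), we have $\theta\in\mathfrak g$. Apply (1) with $A'_k:=\hat\theta/k\in\mathfrak p$. Since $f_{A'_k}\to\theta$, we get $0=N^{-1}\tr(A_kA'_k)\to1$, a contradiction. \qed

\section{Proof of Theorem I and of Main Theorem (a)}

\noindent
{\em Step $1$}. We construct approximate fixed points as in \cite{M1}. Fix a large integer $\ell$, and put
$$
h:=h_0\exp\Big(-\sum_{i=1}^\ell k^{-i}\phi_i\Big),\qquad
\theta:=\sum_{i=0}^\ell k^{-i}\theta_i,\qquad \tilde w:=\exp(\hat\theta/k^2),
$$
where the $G$-invariant real functions $\phi_i$ and the elements $\theta_i\in\mathfrak z$ are to be determined. For a $\Hilb(h)$-orthonormal basis $\{e_i\}$, let $\tilde B:=\sum_i|\tilde w^{1/2}e_i|^2_{h^k}$. By (2.4),
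$$
\log\tilde B=\log B_k\circ\gamma_{1/(2k^2)}+2k\int_0^{1/(2k^2)}\theta_h\circ\gamma_\tau\,d\tau .
$$
This has an expansion in $1/k$ with $G$-invariant coefficients. By (2.2), the coefficient of $k^{-1}$ vanishes for
$$
\theta_0:=-(S-\bar S)/2,\qquad S=S(\omega_0).
\leqno{(3.1)}
$$
For $i\ge1$, the data $\phi_i$ and $\theta_i$ first occur in the coefficient of $k^{-i-1}$. By (2.1), they contribute to it
$$
\tfrac12\,\delta S(\phi_i)+\xi_{\theta_0}\phi_i+\theta_i=-\tfrac12\,\cD^*\cD\phi_i+\theta_i .
$$
On $G$-invariant real functions, $\cD^*\cD$ is self-adjoint and elliptic with kernel $\mathfrak z$. So we can choose $\phi_i$ and $\theta_i$ successively, in such a way that $\tilde B=1+O(k^{-\ell-2})$ in every $C^a$-norm.

Put $\tilde H:=\Hilb(h)(\tilde w^{-1}\cdot,\cdot)$. This is $G$-invariant, and $\FS(\tilde H)^k=h^k/\tilde B$. Hence $\cT(\tilde H)=(1+O(k^{-\ell-2}))\Hilb(h)$ as Hermitian forms. Since $N=O(k^n)$, it follows that
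$$
\|\cM(\tilde H)-\tilde w\|=O(\delta),\qquad \delta:=k^{n/2-\ell-2}.
\leqno{(3.2)}
$$
As $\|\tilde w-1\|_{\op}=O(1/k)$, the sequence $\tilde H$ is tame.

\medskip\noindent
{\em Step $2$}. We compare $\tilde w$ with $w$. The operator $E:=\log w-\log\tilde w$ is of the form $\hat\eta$ with $\eta\in\mathfrak z$. So (2.6) and Definition 2.7 give
$$
\tr E(w-\tilde w)=\tr E\big(\cM(\tilde H)-\tilde w\big)\le C\delta\|E\|.
$$
Since $x(e^x-1)\ge x^2/(1+|x|)$ for real $x$, the left-hand side is at least $c\|E\|^2/(1+\|E\|)$. Hence $\|E\|=O(\delta)$. Moreover, $k\sup|\eta_{\FS(\tilde H)}|=\sup|f_E|\le\|E\|$. We conclude that
$$
\|\cM(\tilde H)-w\|=O(\delta),\qquad \theta^{(k)}=\theta_0+O(1/k),\qquad \|w-1\|_{\op}=O(1/k).
\leqno{(3.3)}
$$
In particular $\theta_0\in\mathfrak t$, because infinitely many $k$ are admissible. Thus (2.1) applies to all real $T$-invariant functions.

\medskip\noindent
{\em Step $3$}. From now on, $k\gg1$ is admissible. The orbit $G^{\mathbb C}\cdot\tilde H=\{\tilde H_B\,;\,B\in\mathfrak p\}$ is a closed totally geodesic submanifold of the nonpositively curved space $\cH$. By projecting to the nearest point of this orbit, we can write every element of $\cH$ as $g\cdot\tilde H_A$, with $g\in G^{\mathbb C}$ and $A\perp\mathfrak p$. Here $\|A\|$ is the distance to the orbit. By the invariance of $\cF$, (2.11), (3.3) and Lemma 2.13 (2),
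$$
\cF(g\cdot\tilde H_A)-\cF(\tilde H)\;\ge\;-C\delta\|A\|+\frac{c}{k^2}\,\frac{\|A\|^2}{1+\|A\|}.
\leqno{(3.4)}
$$
We take $\ell$ so large that $k^2\delta\to0$. Then the right-hand side is positive for $\|A\|\ge C'k^2\delta$, where $C'$ is a suitable constant. Therefore $\cF$ attains its minimum within distance $C'k^2\delta$ of $\tilde H$. The set of minimum points is closed, convex and $G$-invariant. Let $H_k$ be its point nearest to $\tilde H$. Then $H_k$ is $G$-invariant, and
$$
\cM(H_k)=w,\qquad \dist(H_k,\tilde H)=O(k^2\delta).
$$

Write $H_k=\tilde H_A$. Then $\FS(H_k)^k=\FS(\tilde H)^k/(1+f_{e^{-A}-1})$, where $f$ is taken for $\tilde H$. By the Cauchy estimates on balls of radius $k^{-1/2}$, a section of unit norm has covariant derivatives up to order $j$ bounded by a power of $k$ depending only on $n$ and $j$. Hence $\|f_{e^{-A}-1}\|_{C^j}\le Ck^{p}\|A\|$, with $p$ independent of $\ell$. For $\ell$ large in terms of $n$ and $j$, this gives $\|u_k\|_{C^j}=O(1/k)$.

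We may assume $j\geq4$, so that $H_k$ is a tame sequence. The argument for (3.4) now applies to $H_k$ in place of $\tilde H$, with no linear term. This is (1.1), and Theorem I is proved. By (1.1), the fixed points of $\cT'$ are exactly the points of $G^{\mathbb C}\cdot H_k$.

\medskip\noindent
{\em Step $4$}. For $H\in\cH$, put $\cE:=\cF(H)-\cF(H_k)$ and $\sigma:=\|\cM(H)-w\|$. By (2.9), $\sigma$ is the length of the gradient of $\cF$. Convexity along the geodesic from $H$ to the nearest minimum point gives $\cE\le\sigma\,d(H)$. On the other hand, (1.1) gives $d(H)\le C\max\{k\sqrt{\cE},\,k^2\cE\}$. Hence, if $\cE>0$,
$$
\sigma\;\ge\; c\,\min\{\sqrt{\cE}/k,\;k^{-2}\}.
$$
We have $1/2\le w\le2$, and $x-1-\log x\ge(x-1)^2/(2+2|x-1|)$ for $x>0$. So Lemma 2.12 yields
$$
\cF(H)-\cF(\cT'(H))\;\ge\;\frac{c\,\sigma^2}{1+\sigma}\;\ge\; c'\min\{\cE/k^2,\;k^{-4}\}
\leqno{(3.5)}
$$
for a constant $c'>0$.

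\medskip\noindent
{\em Step $5$}. Let $H$ be as in (a). Write $H^{(r)}$ for its $r$-th iterate under $\cT'$, and $\cE_r$ for the corresponding value of $\cE$. Since $H_k(w\cdot,\cdot)=\Hilb(h_0e^{-u_k})$ and $ku_k$ is bounded, we have $H=(H_k)_A$ with $\|A\|_{\op}\le D+C$. By (2.9),
$$
\cE_0\;\le\;2N\|A\|_{\op}\;\le\; Ck^n(1+D).
$$
As long as $\cE_r\ge k^{-2}$, each step lowers $\cE_r$ by at least $c'k^{-4}$, by (3.5). So $\cE_{r_0}\le k^{-2}$ for some $r_0\le Ck^{n+4}(1+D)$. From then on, (3.5) gives
$$
\cE_r\;\le\; k^{-2}(1-c'k^{-2})^{r-r_0},\qquad r\ge r_0.
$$
For such $r$, the sum in Lemma 2.12 for $H^{(r)}$ is at most $\cE_r\le k^{-2}$. Then all $x_i$ lie in $[1/2,2]$, and
$$
\dist(H^{(r)},H^{(r+1)})^2=\sum_i(\log x_i)^2\;\le\; C\,\cE_r .
$$
Summing a geometric series, we see that $H^{(r)}$ converges to some $H_\infty$, and
$$
\dist(H^{(r)},H_\infty)\;\le\; Ck\,\exp\big(-c\,(r-r_0)/k^2\big),\qquad r\geq r_0.
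$$
The limit is a minimum point of $\cF$, and so lies in $G^{\mathbb C}\cdot H_k$. The term $k^2\log k$ in the resulting bound for $r$ is absorbed in $k^{n+4}$. Together with Theorem I for $j+2$, this proves (a). \qed

\section{Proof of Theorem II}

The spectrum in question is the same at all points of the orbit. We may therefore take $H=H_k$ from Theorem I, with $j$ so large that (2.3) holds uniformly in $C^2$ for $h:=\FS(H_k)$. In this section, $\Op$ and $\mathcal B_k$ refer to $h$, and so do $\Delta$ and $d\mu$. Note that $\Hilb(h)=H(w\cdot,\cdot)$.

\medskip\noindent
{\em Step $1$}. On the tangent space of $\cH$ at $H$, consider the inner product $\langle A,A'\rangle:=N^{-1}\tr(wAA')$. Define a self-adjoint operator $Q$ by $\langle QA,A\rangle=q_H(A)$. Since the gradient $w-\cM$ of $\cF$ vanishes at $H$, it follows from (2.9) that the derivative of $\cM$ in the direction $A$ is $-wQA$. In view of $\cT'(H')=H'(\cM(H')w^{-1}\cdot,\cdot)$, we obtain
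$$
d\cT'=1-Q .
$$
By (2.5) with $\cM=w$, we have $0\le Q\le1$. By Lemma 2.13 (2), the kernel of $Q$ is $\mathfrak p$. This proves the first sentence of Theorem II.

\medskip\noindent
{\em Step $2$}. Let $\phi$ be a smooth real $T$-invariant function. Then $\Op(\phi)$ commutes with $T$, and is a tangent vector of $\cH$. Its definition gives
$$
\langle\Op(\phi),A\rangle=\int_M\phi\,f_A\,d\mu,\qquad \langle\Op(\phi),\Op(\phi)\rangle^{1/2}\le\sup|\phi|.
\leqno{(4.1)}
$$
Polarizing (2.5) and integrating by parts, we get $QA=A-\Op\big((1+\Delta/k)f_A\big)$.

Let $\{e_i\}$ be a $\Hilb(h)$-orthonormal basis of common eigenvectors of $w$ and $\Op(\phi)$, and let $t_i$ be the eigenvalues of $\Op(\phi)$. The sections $w^{1/2}e_i$ are $H$-orthonormal. Let $\gamma$ be the flow of $\xi_{\theta^{(k)}}+\bar\xi_{\theta^{(k)}}$ at time $1/(2k^2)$. The exponential factor in (2.4) is the same for all sections, so that
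$$
f_{\Op(\phi)}=\frac{\sum_i t_i|w^{1/2}e_i|^2}{\sum_i|w^{1/2}e_i|^2}=(\mathcal B_k\phi)\circ\gamma .
$$
We thus have the exact formula
$$
Q\Op(\phi)=\Op\Big(\phi-(1+\Delta/k)\big((\mathcal B_k\phi)\circ\gamma\big)\Big).
\leqno{(4.2)}
$$

\medskip\noindent
{\em Step $3$}. Let $\xi_S$ be the extremal vector field of $\omega_0$. By (3.1), (3.3) and the $T$-invariance of $\phi$,
$$
(\mathcal B_k\phi)\circ\gamma=\mathcal B_k\phi-\frac{\xi_S\phi}{2k^2}+O(k^{-3})\quad\text{in }C^2 .
$$
Insert this and (2.3) in (4.2). The terms of order $k^{-1}$ cancel exactly, because both involve the Laplacian of $\omega_h$. The argument of $\Op$ becomes
$$
\frac{1}{2k^2}\Big(\Delta^2\phi+R^{a\bar b}\phi_{a\bar b}+\xi_S\phi\Big)+O(k^{-3}).
$$
Here we may replace $\omega_h$ by $\omega_0$, since their difference is $O(1/k)$. Put $R:=2k^2Q$. By (2.1) and (4.1), for fixed $\phi$ and $\phi'$,
$$
\begin{cases}
\;R\Op(\phi)=\Op(\cD^*\cD\phi)+O(1/k),\\[2pt]
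\;\langle\Op(\phi),\Op(\phi')\rangle=\int_M\phi\,\phi'\,d\mu_{h_0}+O(1/k),
\end{cases}
\leqno{(4.3)}
$$
where the first error is measured by $\langle\;,\;\rangle$.

Let $\lambda\geq0$ be an eigenvalue of $\cD^*\cD$ on real $T$-invariant functions, of multiplicity $m$. By (4.3), the operator $R-\lambda$ has norm $O(1/k)$ on a subspace of dimension $m$. Hence $R$ has at least $m$ eigenvalues within $O(1/k)$ of $\lambda$.

\medskip\noindent
{\em Step $4$}. It remains to show that $R$ has no other bounded eigenvalues. Fix $\Lambda>0$ outside the spectrum of $\cD^*\cD$, and let $m_\Lambda$ be the number of eigenvalues of $\cD^*\cD$ in $[0,\Lambda]$. Let $U_k$ be the sum of the eigenspaces of $R$ with eigenvalues in $[0,\Lambda]$. We claim that $\dim U_k\le m_\Lambda$ for $k\gg1$.

Otherwise, along a subsequence, there are unit vectors $A_k\in U_k$ orthogonal to $\Op(\phi)$ for every eigenfunction $\phi$ with eigenvalue at most $\Lambda$. Since $2k^2q_H(A_k)\le\Lambda$ and $w\to1$, Lemma 2.13 (1) allows us to assume that $f_{A_k}$ converges in $L^2$ to a $T$-invariant function $f$ of norm one. By (4.1), for every eigenfunction $\phi$,
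$$
\int_M\phi f\,d\mu_{h_0}=\lim_{k\to\infty}\langle\Op(\phi),A_k\rangle .
$$
If the eigenvalue $\lambda$ of $\phi$ is at most $\Lambda$, then this is zero by the choice of $A_k$. If $\lambda>\Lambda$, then it is again zero, because by (4.3) the projection of $\Op(\phi)$ to $U_k$ has norm $O(1/k)/(\lambda-\Lambda)$. Hence $f=0$. This contradiction proves the claim.

By Step 3 and the claim, the eigenvalues of $R$ in $[0,\Lambda]$ agree with those of $\cD^*\cD$ up to $O(1/k)$, with multiplicities. Both kernels have dimension $\dim\mathfrak g$. Since $\Lambda$ can be taken arbitrarily large, the $i$-th positive eigenvalue of $R$ is $\lambda_i+O(1/k)$ for every $i$. As $d\cT'=1-R/(2k^2)$, this proves Theorem II, and with it Main Theorem (b). \qed

\medskip\noindent
{\em Remark $4.4$}. For a smooth $T$-invariant metric $h$ with positive curvature, the initial point $\Hilb(h)$ has $D=O(k)$. Hence $O(k^{n+5}+k^2\log(1/\varepsilon))$ steps suffice. For $M$ the blow-up of $\mathbb P^2$ at a point, or the K\"ahler-Einstein manifold of \cite{OSY}, case (i) thus shows that Donaldson's map $\cT$, with no modification, approximates the canonical metric up to automorphisms in polynomially many steps, although it has no fixed point for $k\gg1$.

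\end{document}
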